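\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\makeatletter
\let\oldsection\section
\newcommand{\runinsections}{%
  \renewcommand{\@secnumfont}{\bfseries}%
  \renewcommand\section{\@startsection{section}{2}%
    \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
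    {\normalfont\bfseries}}}
\makeatother

\begin{document}

\title[On non-flexible almost homogeneous varieties]
{On the existence of non-flexible almost homogeneous affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal affine variety that has only constant invertible functions and contains an open orbit of a connected reductive group.
It is known that $X$ is flexible if it is smooth or spherical.
We show that in general $X$ need not be flexible.
In every dimension $\ge 4$ we construct factorial examples of complexity one in which the complement of the open orbit is a divisor preserved by all automorphisms, and we compute their Makar-Limanov invariant.
No non-flexible examples exist in smaller dimension or complexity.
\end{abstract}

\maketitle

\runinsections

\section{}

Let $\KK$ be an algebraically closed field of characteristic zero and let $X$ be an irreducible affine variety over~$\KK$.
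Actions of the additive group $\GG_a$ on $X$ correspond to locally nilpotent derivations (LNDs) of~$\KK[X]$.
The intersection of the kernels of all LNDs is the \textit{Makar-Limanov invariant} $\ML(X)$.
The variety $X$ is \textit{flexible} if the tangent space at each smooth point is spanned by tangent vectors to orbits of $\GG_a$-actions.
For $\dim X \ge 2$ this is equivalent to infinite transitivity, on the smooth locus, of the group generated by all $\GG_a$-actions \cite[Thm.~0.1]{AFKKZ}.
A flexible variety satisfies $\ML(X) = \KK$ and, in particular, $\KK[X]^\times = \KK^\times$.

Suppose that $X$ is normal, $\KK[X]^\times = \KK^\times$, and a connected reductive group $G$ acts on $X$ with an open orbit~$O$.
The codimension of a general orbit of a Borel subgroup $B \subset G$ is the \textit{complexity} of~$X$, and $X$ is \textit{spherical} if its complexity is zero.
This paper deals with the question whether $X$ must be flexible.
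For semisimple $G$ it goes back to \cite[Problem~5.5]{AFKKZ} and~\cite{AFKKZ2}; for reductive $G$ see \cite{GS} and \cite[\S\,1]{Sh}.

To our knowledge, all results obtained so far are positive.
The variety $X$ is flexible if it is smooth (\cite[Thm.~5.6]{AFKKZ}, \cite[Thm.~2]{GS}) or if $G = \SL_2$ \cite[Thm.~5.7]{AFKKZ}.
For spherical~$X$, Avdeev and Zhgoon~\cite{AZ1} proved a conjecture from~\cite{AA}: each $G$-stable prime divisor is moved by some $B$-root subgroup, that is, by a $\GG_a$-action normalized by~$B$.
Later Shafarevich \cite[Thm.~2]{Sh} proved that every spherical $X$ is flexible, and it was shown in~\cite{AZ2} that $G$ and the $B$-root subgroups generate a group transitive on its smooth locus.
Invariant divisors were known to occur in other settings, namely for non-reductive groups~\cite{GS} and on generically flexible varieties~\cite{Ga, Ni}.

We prove that for reductive groups the answer is negative.
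Already in complexity one there are $G$-stable prime divisors that no $\GG_a$-action moves, whether normalized by $B$ or not.

\section{} \label{sect_statement}

Let $V_n$ be the space of forms of degree $n$ in a row vector $\xi = (\xi_1,\xi_2)$, with $\SL_2$ acting by $(g\Phi)(\xi) = \Phi(\xi g)$.
Let $F \subset \SL_2$ be the binary icosahedral group.
We use the following classical facts (see \cite[\S\,4.5]{Sp}).
The group $F$ is perfect of order~$120$; it acts irreducibly on $\KK^2$ and freely on $\KK^2 \setminus \{0\}$.
The algebra $\KK[\xi]^F$ is generated by Klein's forms $\Phi_{12}, \Phi_{20}, \Phi_{30}$ of degrees $12$, $20$, $30$.
They are squarefree and pairwise coprime, and $F$ permutes the twelve linear factors of $\Phi_{12}$ transitively up to scalars.

Fix integers $r \ge 1$, $h \ge 2$ and put $G = \SL_2 \times (\KK^\times)^r$.
Write $w = w_1 \cdots w_r$ and let $X = X_{r,h}$ be the closure in $V_{12} \oplus V_{20} \oplus V_{30} \oplus \KK^r$ of the set
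\[
O = \bigl\{ (w^{11h} g\Phi_{12},\ w^{20h} g\Phi_{20},\ w^{30h} g\Phi_{30},\ w_1, \ldots, w_r) \bigm| (g, w_1, \ldots, w_r) \in G \bigr\}.
\]
This set is an orbit of the evident linear action of~$G$, and $O \simeq G/F$.
Thus $X$ has dimension $r+3$ and complexity one.

\begin{theorem} \label{thm_main}
The variety $X$ is factorial \textup(in particular, normal\textup) and satisfies $\KK[X]^\times = \KK^\times$.
The complement of $O$ in $X$ is the union of the $G$-stable prime divisors $D_j = \{w_j = 0\}$, $j = 1,\ldots,r$.
Moreover,
\[
\ML(X) = \KK[w_1, \ldots, w_r].
\]
In particular, $X$ is not flexible, and every $\GG_a$-action on $X$ preserves each~$D_j$.
\end{theorem}

The proof compares an arbitrary LND with derivations that have the same shape as the Lie algebra of a maximal unipotent subgroup of~$\SL_2$.
In \S\,\ref{sect_cover} we realize $X$ as the quotient by $F$ of a degeneration of~$\SL_2$.
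In \S\,\ref{sect_frames} we differentiate a given function on $X$, in suitable coordinates, to obtain an $F$-invariant polynomial of large degree in two variables.
If the function lies in the kernel of an LND, this polynomial has small degree along the orbits of the LND.
The estimates of \S\S\,\ref{sect_mult},\,\ref{sect_jac} give a lower bound for the latter degree, and in \S\,\ref{sect_proof} the two bounds force the LND to kill~$w$.

Several ideas are borrowed.
The use of degree functions to compute $\ML$ is due to Makar-Limanov~\cite{ML}.
The Newton polygon argument of \S\,\ref{sect_frames} is in the spirit of~\cite{Re}, and elementary transformations of the quadric $\SL_2$ were studied in~\cite{LV}.
Trading multiplicities for derivatives, as we do in \S\S\,\ref{sect_mult},\,\ref{sect_proof}, is the mechanism of the Shestakov--Umirbaev inequality~\cite{SU, Ku}.
Bounding multiplicities by means of large orbits of a finite group is standard in equivariant birational geometry; see~\cite{CS}.

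\section{} \label{sect_cover}

Put $C = \KK[w_1,\ldots,w_r]$ and let $k$ be the fraction field of~$C$.
Consider the matrix $M = w^h g$ of functions on~$G$, with upper row $y = (y_1,y_2)$ and lower row $x = (x_1,x_2)$.
Then
\[
\KK[G] = C[w^{-1}][x,y]/(y_1x_2 - y_2x_1 - w^{2h}),
\]
and $F$ acts by multiplying $M$ on the right.

Let $p \in \KK^2$ be a column such that the linear form $\xi p$ divides $\Phi_{12}(\xi)$.
There are twelve such columns up to proportionality.
Choose a column $p'$ with $\det(p,p') = 1$ and put $\alpha = Mp/w^h$, $\beta = Mp'$.
The subalgebra $A_p = C[\alpha_1,\alpha_2,\beta_1,\beta_2] \subset \KK[G]$ is $G$-stable and depends only on the line~$\KK p$.
It is the coordinate algebra of the normal hypersurface
\begin{equation} \label{eqn_Yp}
\alpha_1\beta_2 - \alpha_2\beta_1 = w^h,
\end{equation}
and $A_p[w^{-1}] = \KK[G]$.
Each $w_j$ is a prime element of~$A_p$; let $v_{j,p}$ be the corresponding valuation.
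We have
\begin{equation} \label{eqn_vjp}
v_{j,p}(xp) = v_{j,p}(yp) = h, \qquad v_{j,p}(xp') = v_{j,p}(yp') = 0,
\end{equation}
so different lines $\KK p$ give different valuations.
Put
\[
A = \bigcap_p A_p = \{ f \in \KK[G] \mid v_{j,p}(f) \ge 0 \ \text{for all} \ j,p \}, \qquad Y = \Spec A.
\]
The algebra $A$ is normal and stable under $G$ and~$F$.
We call the valuation of a prime divisor of $Y$ \textit{vertical} if this divisor does not dominate $\Spec C$.

\begin{proposition} \label{prop_cover}
The following assertions hold.
\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{cover_a}
The algebra $A$ is finitely generated and $A^F = \KK[X]$.
\item \label{cover_b}
Restriction to $k$ is a bijection from the $F$-orbits of vertical valuations to the normalized valuations of $k$ defined by irreducible polynomials in~$C$.
The vertical valuations over $w_j$ are the $v_{j,p}$.
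\item \label{cover_c}
The quotient morphism $Y \to X$ is unramified in codimension one.
\item \label{cover_d}
The variety $X$ is factorial, $\KK[X]^\times = \KK^\times$, and $X \setminus O$ is the union of the prime divisors~$D_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{cover_a})
Let $U \subset \SL_2$ be the group of upper unitriangular matrices.
Then $\KK[G]^U = C[w^{-1}][\alpha_2,\beta_2]$.
Since $\alpha_2$, $\beta_2$, and the $w_i$ with $i \ne j$ are algebraically independent in $A_p/(w_j)$, we get $A_p^U = C[xp/w^h, xp']$.

Put $z = \Phi_{12}(x)/w^h \in A^U$.
The algebra $C[x,z]$ defines the hypersurface $zw^h = \Phi_{12}(x)$, which is smooth in codimension one and hence normal.
Every element of $A^U$ is regular on its open subset $\{w \ne 0\}$.
The remaining prime divisors are $\{w_j = xp = 0\}$.
At the generic point of such a divisor the function $xp/w^h$ is a unit multiple of~$z$, so the local ring contains $A_p^U \supset A^U$.
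Hence
\begin{equation} \label{eqn_AU}
A^U = C[x,z], \qquad (A^F)^U = C[z, \Phi_{20}(x), \Phi_{30}(x)].
\end{equation}
A submodule of a rational $\SL_2$-module that contains all $U$-invariants is the whole module.
So $A$ is generated over $C$ by $x$, $y$, and the coefficients of the form $\Phi_{12}(\xi M)/w^h$.
Likewise, $A^F$ is generated over $C$ by the coefficients of $\Phi_{12}(\xi M)/w^h$, $\Phi_{20}(\xi M)$, $\Phi_{30}(\xi M)$.
These are the coordinate functions on~$X$.

(\ref{cover_b})
An irreducible polynomial in $C$ not dividing $w$ remains prime in $\KK[G]$.
This accounts for all vertical divisors meeting $\{w \ne 0\}$.
A family of discrete valuations defining a Krull domain contains all its essential valuations, so each prime divisor in $\{w = 0\}$ corresponds to some $v_{j,p}$.
As $w_j$ is not invertible in~$A$, for every $j$ at least one $v_{j,p}$ occurs.
Since $F$ is transitive on the lines~$\KK p$, they all occur.

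(\ref{cover_c})
The group $F$ acts freely on $\{w \ne 0\}$.
Suppose $\varepsilon \in F$ fixes the divisor of $v_{j,p}$ pointwise.
Then $\varepsilon p = \zeta p$ for some $\zeta \in \KK^\times$, and by~(\ref{eqn_vjp}) the substitution $M \mapsto M\varepsilon$ multiplies the nonzero residue of $xp'$ by~$\zeta^{-1}$.
Thus $\zeta = 1$ and $\varepsilon = 1$.

(\ref{cover_d})
We have $\KK[X][w^{-1}] = \KK[G]^F$, so $O = \{w \ne 0\}$.
The divisor class group of $O = G/F$ is trivial because $\KK[G]$ is factorial and $F$ is perfect.
By (\ref{cover_b}) and~(\ref{cover_c}), the divisor of $w_j$ on $X$ is prime.
Hence $X$ is factorial.
Finally, the diagonal $\KK^\times \subset (\KK^\times)^r$ defines a nonnegative grading of $\KK[X]$ with zero component~$\KK$, so $\KK[X]^\times = \KK^\times$.
\end{proof}

\section{} \label{sect_frames}

In this section we work with the generic fiber of $Y \to \Spec C$, whose coordinate algebra is
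\[
R = A \otimes_C k = k[x,y]/(y_1x_2 - y_2x_1 - w^{2h}).
\]

\begin{definition}
A \textit{frame} is a pair of rows in $R^2$ obtained from the rows of $M$ by finitely many operations of the following kinds: interchanging the rows; multiplying a row by an element of~$k^\times$; replacing a pair $(y,x)$ with $(y + \psi x, x)$, where $\psi \in k[x]^F$.
\end{definition}

From now on $(y,x)$ denotes an arbitrary frame.
The group $F$ acts on both its rows by right multiplication.
The element $\Delta = y_1x_2 - y_2x_1$ lies in~$k^\times$, and the four entries generate $R$ subject to this single relation.

Put $t = y_1/x_1$.
The formulas $y_1 = tx_1$, $y_2 = tx_2 - \Delta/x_1$ embed $R$ in $k[x_1^{\pm1}, x_2, t]$.
The derivation $e = \partial/\partial t$ satisfies $e(x) = 0$ and $e(y) = x$, so it preserves $R$ and commutes with~$F$.
By a \textit{differential polynomial of weight $q$} in $f \in R$ we mean a $\KK$-linear combination of products $e^{j_1}(f) \cdots e^{j_l}(f)$ with $j_1 + \ldots + j_l = q$.

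For a real number $s \ge 1$, grade $k[x_1^{\pm1},x_2,t]$ by $\deg x_i = 1$, $\deg t = s-1$.
For $f \in R \setminus \{0\}$, let $f^{(s)}$ be the top homogeneous component of $f$ and $\deg_s f$ its degree.
A monomial of degree $m$ in $y$ and $n$ in $x$ is said to have \textit{type} $(m,n)$.
Its top component has degree $sm+n$ and is obtained by substituting $y = tx$.
The monomials not divisible by $y_1x_2$ will be called \textit{standard}.
They form a $k$-basis of~$R$, and their top components are pairwise distinct monomials.
This has the following consequences.
\begin{itemize}
\item
The number $\deg_s f$ is the maximum of $sm+n$ over the standard monomials in~$f$.
Substituting $y = tx$ in the sum of the terms that attain the maximum gives $f^{(s)}$; in particular, $f^{(s)} \in k[x,t]$.
\item
The degree of $f$ in $t$ is the maximum of~$m$, so it does not exceed $(\deg_s f)/s$.
Also, $\Ker e = k[x]$.
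\item
If $f \in R^F$ then $f^{(s)}$ is invariant under $F$ acting on $x$ only.
Indeed, $F$ preserves the types and commutes with the substitution $y = tx$.
\end{itemize}

\begin{theorem} \label{thm_covariant}
For every $f \in R^F \setminus k$ there exist a frame $(y,x)$, an integer $q \ge 0$, and a differential polynomial $g$ of weight $q$ in $f$ such that $g \in k[x]^F \setminus k$ and $\deg g \ge 2q$.
\end{theorem}

\begin{proof}
Given a frame, let $d$ be the degree of $f$ in~$t$, so that $0 \ne e^d(f) \in k[x]^F$.
If $\deg e^d(f) \ge 2d$ then we take $g = e^d(f)$; this includes the case $d = 0$.
So we may assume that $\deg e^d(f) < 2d$ for every frame.

\textit{Step 1: choice of a frame.}
For a fixed frame, consider the function
\[
s \mapsto \frac{\deg_s f}{s+1} = \max \frac{sm+n}{s+1} \qquad (s \ge 1).
\]
The fraction $(sm+n)/(s+1)$ increases if $m > n$, decreases if $m < n$, and is constant if $m = n$.
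For large $s$ our function equals $d - (2d - \deg e^d(f))/(s+1)$ and hence increases.
Therefore it attains its minimum $\gamma > 0$ at a rational point~$s$, and $\gamma$ is rational.

Among the standard monomials in $f$ with $sm+n = (s+1)\gamma$, let $(m_1,n_1)$ and $(m_2,n_2)$ be the types with the least and the greatest~$m$.
For these monomials, $m-n = (s+1)(m-\gamma)$.
Since $s$ is a minimum point, we obtain
\begin{equation} \label{eqn_m2}
\gamma \le m_2 \le d \le \frac{(s+1)\gamma}{s} \le 2\gamma,
\end{equation}
and also $m_1 \le \gamma$ if $s > 1$.
Thus if $s = 1$ or $m_1 = m_2$ then $2\gamma \in \ZZ$.
Otherwise
\[
\gamma = m_2 - \frac{(m_2-m_1)(m_2-n_2)}{(m_2-n_2)+(n_1-m_1)},
\]
where the numerator is an integer between $0$ and $4\gamma^2$ and the denominator is a positive integer.
So, as the frame varies, the values of $\gamma$ below any given bound lie in a finite union of nondecreasing sequences.
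Hence we can choose a frame with the least~$\gamma$.
Fix it together with~$s$, and put $\varphi = f^{(s)}$.

\textit{Step 2: every root of $\varphi$, regarded as a polynomial in $t$ over an algebraic closure of $k(x)$, has multiplicity at most~$\gamma$.}
Assume that a root $\psi$ has multiplicity $\mu > \gamma$.
By~(\ref{eqn_m2}) such a root is unique, so it lies in $k(x)$ and is $F$-invariant.
Write $\psi = P/Q$ with coprime $P,Q \in k[x]$.
By Gauss's lemma, $(Qt-P)^\mu$ divides $\varphi$ in $k[x,t]$.
Hence $Qt-P$ is homogeneous and
\[
\mu(\deg Q + s - 1) \le (s+1)\gamma,
\]
which gives $\deg Q < 2$.
The form $Q$ is $F$-semiinvariant, and $F$ has no semiinvariant linear forms.
So $Q$ is constant, and $\psi \in k[x]^F$ is zero or homogeneous of degree $s-1$.

Pass to the frame $(y - \psi x, x)$.
This replaces $t$ with $t - \psi$ and preserves the grading.
In the new frame, all standard monomials in $f$ of degree $(s+1)\gamma$ have $m \ge \mu > \gamma$ and hence $m > n$.
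If $s > 1$ then a small decrease of $s$ makes $(\deg_s f)/(s+1)$ less than~$\gamma$.
If $s = 1$ then the same is achieved by interchanging the rows and slightly increasing~$s$.
Both cases contradict the choice of~$\gamma$.

\textit{Step 3: construction of~$g$.}
A differential polynomial in a power of $f$ is a differential polynomial of the same weight in~$f$.
Passing to a power multiplies $\gamma$, $d$, $m_2$, and all multiplicities by the same number, so we may assume $\gamma \in \ZZ$.
By~(\ref{eqn_m2}) we can write $f = \sum_{j=0}^{2\gamma} f_jt^j$ and $\varphi = \sum_{j=0}^{2\gamma} \varphi_jt^j$.
Here $\deg f_j \le (s+1)\gamma - (s-1)j$, and $\varphi_j$ is the component of $f_j$ of this degree.

Regard $\varphi$ as a binary form of degree~$2\gamma$.
Its multiplicity at $t = \infty$ is $2\gamma - m_2 \le \gamma$, so by Step~2 it has no root of multiplicity greater than half its degree.
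By Hilbert's description of nullforms (see \cite[Ch.~4, \S\,1]{MFK}), there is a homogeneous $\SL_2$-invariant $I$ of binary forms of degree~$2\gamma$, with rational coefficients and of some degree $l > 0$, such that $I(\varphi_0,\ldots,\varphi_{2\gamma}) \ne 0$.
Put $g = I(f_0,\ldots,f_{2\gamma})$ and $q = l\gamma$.

Invariance under the diagonal torus means that every monomial $f_{j_1}\cdots f_{j_l}$ of $I$ has $j_1 + \ldots + j_l = q$.
Invariance under translations of $t$ gives
\[
g = I\bigl(f,\ e(f),\ e^2(f)/2!,\ \ldots,\ e^{2\gamma}(f)/(2\gamma)!\bigr).
\]
So $g$ is a differential polynomial of weight $q$ in~$f$; in particular, $g \in R^F$.
As $g$ does not involve~$t$, it lies in $k[x]^F$.
Its top component is $I(\varphi_0,\ldots,\varphi_{2\gamma})$, whence $\deg g = l(s+1)\gamma - (s-1)q = 2q > 0$.
\end{proof}

\section{} \label{sect_mult}

The next statement is where the size of $F$ matters.
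We write $\partial_i = \partial/\partial x_i$ on $k[x]$, and for $a = (a_1,a_2) \in \ZZ_{\ge0}^2$ we put $\partial^a = \partial_1^{a_1}\partial_2^{a_2}$ and $|a| = a_1+a_2$.
For a valuation $v$ we put $v(x) = \min\{v(x_1), v(x_2)\}$.

\begin{proposition} \label{prop_mult}
Let $g = \sum g_{ij}x_1^ix_2^j \in k[x]^F$ be a nonzero polynomial of degree~$m$ and let $v$ be a $\ZZ$-valued valuation of $k(x)$ trivial on~$\KK$.
Then there exists $a$ with $|a| \le m/6$ such that
\[
v(\partial^a g) + |a|\,v(x) = \min_{i,j} \{ v(g_{ij}) + (i+j)v(x) \}.
\]
\end{proposition}

\begin{proof}
We first show that, over any algebraically closed field containing~$\KK$, a nonzero $F$-invariant polynomial $\varphi(\xi)$ of degree $\le m$ has multiplicity $\mu \le m/6$ at every point $\xi_0 \ne 0$.
Choose $\Phi \in \{\Phi_{12},\Phi_{20}\}$ with $\Phi(\xi_0) \ne 0$.
The curve $\Phi = \Phi(\xi_0)$ has smooth closure in the projective plane, so it is irreducible.
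It contains the $120$ points of the orbit of~$\xi_0$.
Write $\varphi = (\Phi - \Phi(\xi_0))^b\varphi'$, where $\varphi'$ does not vanish identically on this curve.
Then $\varphi'$ has multiplicity $\mu - b$ at each point of the orbit, and B\'ezout's theorem gives $120(\mu - b) \le 20(m - 12b)$.
Thus $\mu \le m/6$.

Now assume without loss of generality that $v(x) = v(x_1)$.
Let $c = g_{ij}x_1^{i+j}$ for a pair $(i,j)$ attaining the minimum.
The coefficients of the polynomial $H(\xi) = c^{-1}g(x_1\xi_1, x_1\xi_2)$ lie in the valuation ring.
Its reduction modulo the maximal ideal is nonzero, $F$-invariant, and of degree $\le m$.
Applying the bound above at the reduction of the point $(1, x_2/x_1)$, we find $a$ with $|a| \le m/6$ such that
\[
(\partial^aH)(1, x_2/x_1) = c^{-1}x_1^{|a|}\,\partial^a g
\]
is a unit of the valuation ring.
This is the required equality.
\end{proof}

\section{} \label{sect_jac}

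We now show that the degeneration of $Y$ along $\{w = 0\}$ is visible in every frame.
Using the rows of $M$ itself, define the differential form
\[
\omega = \frac{\dd x_1 \wedge \dd x_2 \wedge \dd y_1}{w^hx_1} \wedge \dd w_1 \wedge \ldots \wedge \dd w_r.
\]
The form $x_1^{-1}\dd x_1 \wedge \dd x_2 \wedge \dd y_1$ is the bi-invariant volume form on each quadric $\det M = \mathrm{const} \ne 0$.
So $\omega$ has neither zeros nor poles on $\{w \ne 0\}$.
Multiplying $M$ on the right by the matrix $(p,p')$, we also get
\[
\omega = \alpha_2^{-1}\,\dd\alpha_2 \wedge \dd\beta_2 \wedge \dd\alpha_1 \wedge \dd w_1 \wedge \ldots \wedge \dd w_r,
\]
which is a volume form on the smooth locus of~(\ref{eqn_Yp}).
Hence the divisor of $\omega$ on $Y$ is zero.
For rational functions $u_1,u_2,u_3$ on $Y$ put
\[
J(u_1,u_2,u_3) = \frac{\dd u_1 \wedge \dd u_2 \wedge \dd u_3 \wedge \dd w_1 \wedge \ldots \wedge \dd w_r}{\omega}.
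\]
This is a $k$-derivation in each argument, and it is regular along every prime divisor of $Y$ along which $u_1,u_2,u_3$ are regular.
For every frame $(y,x)$ we have
\begin{equation} \label{eqn_J_frame}
J(x_1,x_2,\cdot\,) = \Delta w^{-h}e.
\end{equation}
Indeed, this holds for the rows of~$M$, and the form $(\Delta x_1)^{-1}\dd x_1 \wedge \dd x_2 \wedge \dd y_1$, taken relative to~$k$, is unchanged by the left action of $\GL_2(k)$ and by the substitutions $y \mapsto y + \psi x$.

Let $S \subset R$ be a nonzero $F$-stable $\KK$-subspace such that $\lambda S \subset A$ for some $\lambda \in k^\times$.
We call $S$ \textit{primitive} if $\min_{u \in S} v(u) = 0$ for every vertical valuation~$v$; in this case $S \subset A$.
Since $C$ is factorial, Proposition~\ref{prop_cover}(\ref{cover_b}) shows that $S$ can always be made primitive by multiplying it by an element of~$k^\times$.
In particular, we can rescale each row of a frame so that the span of its entries is primitive; we then call the frame primitive.
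Similarly, $e$ has a multiple $E \in k^\times e$ such that $E(A)$ is primitive.

\begin{proposition} \label{prop_pi}
Let $(y,x)$ be a primitive frame and let $E$ be as above.
Then $J(x_1,x_2,\cdot\,) = \pi E$ for a nonzero polynomial $\pi \in w^hC$.
\end{proposition}

\begin{proof}
Fix $v = v_{j,p}$ and call a row $u$ \textit{special} if $v(up) \ge v(u) + h$.
This property is unaffected by rescaling.

We claim that if one row of a frame is special then so is the other.
We may assume that the frame is primitive and that $x$ is special, so $v(xp) \ge h$ and $v(xp') = 0$.
By~(\ref{eqn_J_frame}), $J(x_1,x_2,y_i) = \Delta w^{-h}x_i$ for $i = 1,2$.
These elements lie in $A$ and $v(x) = 0$, so $v(\Delta) \ge h$.
Now the identity $\Delta = (yp)(xp') - (yp')(xp)$ gives $v(yp) \ge h$, as claimed.

The rows of $M$ are special by~(\ref{eqn_vjp}), and each operation on frames retains one of the two rows.
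Hence the rows of every frame are special.

By~(\ref{eqn_J_frame}) we have $J(x_1,x_2,\cdot\,) = \pi E$ with $\pi \in k^\times$.
Since $J(x_1,x_2,A) \subset A$ and $E(A)$ is primitive, $\pi \in C$.
As $x$ is special, for all $u \in A$ the element
\[
J(x_1,x_2,u) = w^hJ(xp/w^h,\ xp',\ u)
\]
has valuation at least~$h$.
Thus $v_{j,p}(\pi) \ge h$ for every~$j$.
\end{proof}

\section{} \label{sect_proof}

We are ready to compute the Makar-Limanov invariant.

\begin{proof}[Proof of Theorem~\textup{\ref{thm_main}}]
We have $\ML(X) \subset \KK[X]^{\SL_2} = C$.
In view of Proposition~\ref{prop_cover}(\ref{cover_d}), it remains to show that every nonzero LND $\delta$ of $\KK[X]$ kills $w_1,\ldots,w_r$.

\textit{Step 1: the degree function.}
By Proposition~\ref{prop_cover}(\ref{cover_c}) and the normality of~$A$, the extension of $\delta$ to $\KK(Y)$ preserves~$A$.
It is an LND of $A$ by Vasconcelos' theorem~\cite{Va}: in characteristic zero, a derivation of a domain is locally nilpotent if it restricts to an LND of a subring over which the domain is integral.
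Let $\LL$ be the fraction field of $\Ker\delta \subset A$.
Inverting all nonzero elements of $\Ker \delta$ turns $A$ into a polynomial ring $\LL[\tau]$ with $\tau \in A$ (see \cite[Ch.~1]{Fr}).
Let $\nu$ be the degree in $\tau$ on the field $\KK(Y) = \LL(\tau)$, with $\nu(0) = -\infty$.
Then $-\nu$ is a valuation, and a nonzero $u \in A$ has $\nu(u) \ge 0$, with equality exactly when $\delta(u) = 0$.
Put
\[
\varkappa = \nu(w) = \nu(w_1) + \ldots + \nu(w_r).
\]
We must prove that $\varkappa = 0$.

Choose a transcendence basis $z_1,\ldots,z_{r+2} \in \Ker\delta$ of~$\LL$.
The derivations $\partial/\partial z_i$ of $\LL(\tau)$ do not increase~$\nu$, and $\partial/\partial\tau$ decreases it by at least one.
Both $\omega$ and $\dd\tau \wedge \dd z_1 \wedge \ldots \wedge \dd z_{r+2}$ have zero divisor on $\Spec \LL[\tau]$, so their ratio lies in~$\LL^\times$.
Expanding the Jacobian determinant, we obtain
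\begin{equation} \label{eqn_nuJ}
\nu(J(u_1,u_2,u_3)) \le \nu(u_1) + \nu(u_2) + \nu(u_3) + \varkappa - 1
\end{equation}
for all $u_1,u_2,u_3 \in \KK(Y)$.

\textit{Step 2: an upper bound.}
The kernel of $\delta$ in $\KK[X]$ has transcendence degree $r+2$, so it contains some $f \notin k$.
Apply Theorem~\ref{thm_covariant} to~$f$.
Rescaling the rows, or~$e$, only multiplies $g$ by an element of~$k^\times$.
So we may assume that the frame $(y,x)$ is primitive and that $g$ is a differential polynomial of weight $q$ in $f$ with respect to the derivation $E$ of \S\,\ref{sect_jac}.
Then $g \in A \cap k[x]^F$, and $m = \deg g$ satisfies $m > 0$ and $m \ge 2q$.

Let $\theta$ be the maximum of $\nu(E(u)) - \nu(u)$ over $u \in \{\tau, z_1,\ldots,z_{r+2}\}$, and let $u_0$ be an element attaining it.
Since $E \ne 0$ and $E(A) \subset A$, we have $\theta \ge -1$.
Expressing $E$ through $\partial/\partial\tau$ and the $\partial/\partial z_i$ shows that $\nu(E(u)) \le \nu(u) + \theta$ for all $u \in \KK(Y)$.
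As $\nu(f) = 0$, it follows that
\begin{equation} \label{eqn_upper}
\nu(g) \le q\theta \le q(\theta+1) \le \frac m2(\theta+1).
\end{equation}

\textit{Step 3: the coefficients of~$g$.}
Let $\pi$ be as in Proposition~\ref{prop_pi}.
For $u \in k[x]$ we have
\begin{equation} \label{eqn_partial}
J(u,x_2,\cdot\,) = \pi\,\partial_1(u)\,E, \qquad J(x_1,u,\cdot\,) = \pi\,\partial_2(u)\,E.
\end{equation}
Since $E(A)$ is primitive, the operators $\pi\partial_1$ and $\pi\partial_2$ preserve $A \cap k[x]$.
Hence $\pi^{|a|}\partial^ag \in A$ for all~$a$.
For every vertical valuation $v$ we have $v(x) = 0$, so Proposition~\ref{prop_mult} gives $v(g_{ij}) \ge -\frac m6v(\pi)$ for all coefficients $g_{ij} \in k$ of~$g$.
Thus $g_{ij}^6\pi^m \in C$, and therefore
\begin{equation} \label{eqn_coeff}
\nu(g_{ij}) \ge -\frac m6\,\nu(\pi) \quad \text{whenever} \ g_{ij} \ne 0.
\end{equation}

\textit{Step 4: a lower bound.}
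Put $n = \max\{\nu(x_1),\nu(x_2)\}$ and
\begin{equation} \label{eqn_eta}
\eta = 2n + \varkappa - \nu(\pi) - \theta - 1.
\end{equation}
Evaluating~(\ref{eqn_partial}) at $u_0$ and applying~(\ref{eqn_nuJ}), we get
\[
\nu(\partial_iu) \le \nu(u) - n + \eta \quad \text{for all} \ u \in k[x], \ i = 1,2.
\]
Taking $u = x_i$ shows that $\eta \ge 0$.
By iteration, $\nu(\partial^ag) + |a|n \le \nu(g) + |a|\eta$ for all~$a$.

Now apply Proposition~\ref{prop_mult} to the valuation~$-\nu$.
For some $a$ with $|a| \le m/6$ we obtain
\[
\nu(g) + |a|\eta \ge \nu(\partial^ag) + |a|n = \max_{i,j}\{\nu(g_{ij}) + (i+j)n\} \ge mn - \frac m6\,\nu(\pi),
\]
where the last inequality is~(\ref{eqn_coeff}) for a nonzero coefficient with $i+j = m$.
Expressing $n$ from~(\ref{eqn_eta}), we conclude that
\[
\nu(g) \ge mn - \frac m6\bigl(\nu(\pi) + \eta\bigr) = \frac m2(\theta+1) + \frac m3\bigl(\nu(\pi) + \eta\bigr) - \frac m2\,\varkappa.
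\]
By Proposition~\ref{prop_pi}, $\nu(\pi) \ge h\varkappa \ge 2\varkappa$.
Hence
\[
\nu(g) \ge \frac m2(\theta+1) + \frac m6\,\varkappa.
\]
Since $m > 0$, comparison with~(\ref{eqn_upper}) gives $\varkappa = 0$.
\end{proof}

\section{}

We conclude with a description of the open orbit of the full automorphism group and two results on the limits of Theorem~\ref{thm_main}.

\begin{corollary}
For $X = X_{r,h}$, the open $G$-orbit $O$ is an orbit of $\Aut(X)$.
In particular, $\Aut(X)$ is not transitive on the smooth locus of~$X$.
\end{corollary}

\begin{proof}
Every automorphism preserves $\ML(X) = C$ and hence permutes the fibers of $X \to \Spec C$.
The fibers contained in $O$ are isomorphic to $\SL_2/F$.
A fiber contained in $D_j$ is contracted to a point by the $j$th factor of $(\KK^\times)^r$, so if it is smooth then it is an affine space.
But $\SL_2/F$ is smooth and has a nontrivial connected \'etale cover.
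Thus $O$ is $\Aut(X)$-stable.
As $X$ is normal, each $D_j$ contains smooth points of~$X$.
\end{proof}

By \cite[Thm.~2]{Sh}, the complexity of our examples cannot be lowered.
Neither can the dimension of~$X_{1,h}$.

\begin{corollary}
A non-flexible normal affine variety of dimension $n$ with only constant invertible functions and an open orbit of a connected reductive group exists if and only if $n \ge 4$.
\end{corollary}

\begin{proof}
For $n \ge 4$ take $X_{n-3,2}$.
Let $Z$ be a normal affine variety of dimension $\le 3$ with $\KK[Z]^\times = \KK^\times$ and an open orbit of a connected reductive group~$H$.
We show that $Z$ is flexible.
By \cite[Thm.~2]{Sh} we may assume that $Z$ is not spherical, so the derived subgroup $H'$ acts nontrivially.

The local structure theorem (see \cite{BLV}, \cite[\S\,4.2]{Tim}) provides a parabolic subgroup $P = L \ltimes P_u$ of $H$ and a $P$-stable open subset $P_u \times S \subset Z$ such that $L$ acts on $S$ through a torus.
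Since $H'$ acts nontrivially, $P_u$ is nontrivial and $\KK[Z]$ contains a highest weight vector of nonzero weight.
The latter implies that the torus acts nontrivially on~$S$.
It has no open orbit there, so $\dim S = 2$ and $\dim P_u = 1$.
Hence $H'$ has one simple factor of rank one not contained in~$L$, and all other simple factors lie in $L$ and act trivially on~$Z$.
Homogeneous spaces of $\SL_2$ of dimension $\le 2$ are spherical.
As $Z$ is not spherical, $\SL_2$ must have an open orbit in~$Z$, and $Z$ is flexible by \cite[Thm.~5.7]{AFKKZ}.
\end{proof}

The obstruction found in Theorem~\ref{thm_main} disappears after multiplication by an affine space.
The proof uses Danielewski's non-cancellation phenomenon~\cite{Da}; for explicit isomorphisms of the kind used below compare~\cite{MP}.

\begin{proposition} \label{prop_stable}
For $X = X_{1,h}$ there exists $N$ such that $\ML(X \times \mathbb A^N) = \KK$.
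\end{proposition}

\begin{proof}
Since $\ML(X \times \mathbb A^N) \subset \KK[w]$, it suffices to find one LND that does not kill~$w$.
We shall use the fact that an LND of a localization of an affine domain kills the inverted elements, and so becomes an LND of the domain after multiplication by one of them.

Let $F$ act on $Y \times \Mat_2$ by $(M,\Xi) \mapsto (M\varepsilon, \varepsilon^{-1}\Xi)$ and let $W$ be the quotient.
We first find such an LND on~$W$.
The rows $y'$, $x'$ of $M\Xi$ are $F$-invariant.
Put $s = x'_2/x'_1$, $u = y'_1/x'_1$, and $\LL = \KK(\Mat_2)^F$.
The polynomial $P(s) = \Phi_{12}((1,s)\Xi^{-1})$ lies in $\LL[s]$ and has no multiple roots.
The function $u$ is a slice for the action of~$U$.
Hence, by~(\ref{eqn_AU}), inverting $x'_1$ and the nonzero elements of $\KK[\Mat_2]^F$ turns $\KK[W]$ into $Q[x_1'^{\,\pm1}]$, where
\[
Q = \LL[w,\ s,\ P(s)/w^h,\ u].
\]

By Hensel's lemma there is $\sigma \in \LL[s]$ with $\sigma \equiv s \pmod P$ and $P(\sigma) \equiv 0 \pmod{P^h}$.
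Put $s' = s + wu$ and $u' = (s - \sigma(s'))/w^h$.
We claim that
\[
Q = \LL[w,\ s',\ P(s')/w,\ u'].
\]
Clearly $P(s')/w \in Q$.
So $s$ and $\sigma(s')$ are roots of $P$ modulo $w^hQ$ that agree modulo~$wQ$.
Since $P'(s)$ is invertible modulo~$w^hQ$, they agree modulo $w^hQ$, that is, $u' \in Q$.
The opposite inclusion follows from the choice of $\sigma$ and the formulas $s = \sigma(s') + w^hu'$, $u = (s'-s)/w$.
Now the derivation that kills $\LL$, $x'_1$, $u'$, $P(s')/w$ and sends $s' \mapsto P(s')/w$, $w \mapsto P'(s')$ is locally nilpotent.
It yields an LND $\delta$ of $\KK[W]$ with $\delta(w) \ne 0$.

By Proposition~\ref{prop_cover}(\ref{cover_c}), the projection $W \to X$ is a vector bundle over an open subset $X_0$ whose complement has codimension $\ge 2$.
The preimage of this complement in $W$ also has codimension $\ge 2$.
Choose $N$ generators of the $\KK[X]$-module of $F$-equivariant maps $Y \to \Mat_2$.
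They define a morphism $X \times \mathbb A^N \to W$ that is a surjection of vector bundles over~$X_0$.

Inverting the nonzero elements of $\Ker\delta$ turns $\KK[W]$ into a polynomial ring $\LL'[\tau]$ over a field.
All points of $\Spec \LL'[\tau]$ have codimension $\le 1$ in $W$ and hence lie over~$X_0$.
So the pullback of $X \times \mathbb A^N \to W$ to $\Spec\LL'[\tau]$ is a torsor under a vector bundle on an affine line, and both the torsor and the bundle are trivial.
Thus a localization of $\KK[X \times \mathbb A^N]$ is a polynomial ring over $\LL'[\tau]$.
Its LND $\partial/\partial\tau$ does not kill~$w$.
\end{proof}

\begin{remark}
Two cases of the question in \S\,1 are not settled here.
The first is that of semisimple~$G$.
Then $\ML(X) = \KK$ automatically, so an invariant divisor cannot be detected by an invariant function as above.
The second is that of varieties with rational singularities.
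By~(\ref{eqn_AU}) and Klein's relation, $\Spec \KK[X_{r,h}]^U$ is the hypersurface $u_1^2 + u_2^3 + z^5w^{5h} = 0$, whose singularities are not rational for $h \ge 2$.
Since rationality of singularities passes to $U$-invariants (see \cite[Appendix~D]{Tim}), the singularities of $X_{r,h}$ are not rational either.
We do not know whether the variety given by the same construction with $h = 1$ is flexible.
\end{remark}

\let\section\oldsection

\begin{thebibliography}{99}

\bibitem{AA}
I.~Arzhantsev, R.~Avdeev, \textit{Root subgroups on affine spherical varieties}, Selecta Math. (N.S.) \textbf{28} (2022), no.~3, Art.~60.

\bibitem{AFKKZ}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, M.~Zaidenberg, \textit{Flexible varieties and automorphism groups}, Duke Math.~J. \textbf{162} (2013), no.~4, 767--823.

\bibitem{AFKKZ2}
I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, M.~Zaidenberg, \textit{Infinite transitivity on affine varieties}, in: Birational geometry, rational curves, and arithmetic, Springer, 2013, 1--13.

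\bibitem{AZ1}
R.~Avdeev, V.~Zhgoon, \textit{On the existence of $B$-root subgroups on affine spherical varieties}, Dokl. Math. \textbf{105} (2022), no.~2, 51--55.

\bibitem{AZ2}
R.~Avdeev, V.~Zhgoon, \textit{Connecting orbits in quasiaffine spherical varieties via $B$-root subgroups}, arXiv:2512.09906.

\bibitem{BLV}
M.~Brion, D.~Luna, Th.~Vust, \textit{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem{CS}
I.~Cheltsov, C.~Shramov, \textit{Cremona groups and the icosahedron}, CRC Press, 2016.

\bibitem{Da}
W.~Danielewski, \textit{On a cancellation problem and automorphism groups of affine algebraic varieties}, preprint, Warsaw, 1989.

\bibitem{Fr}
G.~Freudenburg, \textit{Algebraic theory of locally nilpotent derivations}, 2nd ed., Encyclopaedia Math. Sci., vol.~136, Springer, 2017.

\bibitem{Ga}
S.~Gaifullin, \textit{Generically flexible affine varieties with invariant divisors}, arXiv:2507.14745.

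\bibitem{GS}
S.~Gaifullin, A.~Shafarevich, \textit{Flexibility of normal affine horospherical varieties}, Proc. Amer. Math. Soc. \textbf{147} (2019), no.~8, 3317--3330.

\bibitem{Ku}
S.~Kuroda, \textit{A generalization of the Shestakov--Umirbaev inequality}, J. Math. Soc. Japan \textbf{60} (2008), 495--510.

\bibitem{LV}
S.~Lamy, S.~V\'en\'ereau, \textit{The tame and the wild automorphisms of an affine quadric threefold}, J. Math. Soc. Japan \textbf{65} (2013), 299--320.

\bibitem{ML}
L.~Makar-Limanov, \textit{On the hypersurface $x+x^2y+z^2+t^3=0$ in $\mathbb C^4$ or a $\mathbb C^3$-like threefold which is not $\mathbb C^3$}, Israel J. Math. \textbf{96} (1996), 419--429.

\bibitem{MP}
L.~Moser-Jauslin, P.-M.~Poloni, \textit{Embeddings of a family of Danielewski hypersurfaces and certain $\mathbb C^+$-actions on $\mathbb C^3$}, Ann. Inst. Fourier \textbf{56} (2006), 1567--1581.

\bibitem{MFK}
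D.~Mumford, J.~Fogarty, F.~Kirwan, \textit{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{Ni}
A.~Nikitina, \textit{Generically flexible varieties with an invariant divisor}, arXiv:2610.05344.

\bibitem{Re}
R.~Rentschler, \textit{Op\'erations du groupe additif sur le plan affine}, C.~R. Acad. Sci. Paris S\'er.~A \textbf{267} (1968), 384--387.

\bibitem{Sh}
A.~Shafarevich, \textit{Flexibility of affine spherical varieties}, arXiv:2512.07031.

\bibitem{SU}
I.~Shestakov, U.~Umirbaev, \textit{Poisson brackets and two-generated subalgebras of rings of polynomials}, J. Amer. Math. Soc. \textbf{17} (2004), 181--196.

\bibitem{Sp}
T.~A.~Springer, \textit{Invariant theory}, Lecture Notes in Math., vol.~585, Springer, 1977.

\bibitem{Tim}
D.~A.~Timashev, \textit{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci., vol.~138, Springer, 2011.

\bibitem{Va}
W.~V.~Vasconcelos, \textit{Derivations of commutative noetherian rings}, Math.~Z. \textbf{112} (1969), 229--233.

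\end{thebibliography}

\end{document}
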